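# Genome medians: the σₖ dichotomy and the optimal approximation ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two results on ancestral genome reconstruction. First, the median of three genomes under the $\sigma_4$ distance is NP-hard, even to approximate within some constant factor. The same holds for every finite even $k\ge4$, for every fixed number of at least three genomes, and for guided halving. Second, a deterministic reduction from Unique Games shows that the median of many genomes is hard to approximate within $2-\varepsilon$ under the DCJ, reversal, Cayley and $\sigma_k$ ($k\ge 4$) distances. The factor 2 is optimal.

## 1. Introduction

### The problems

A *genome* on $n$ genes is a matching on the $2n$ gene extremities, which we call *points*. It is *circular* if the matching is perfect, and *linear* if it forms no cycle together with the genes. *Mixed* means unrestricted. In the circular, linear or mixed version of a problem, the inputs and the output are of that kind.

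For genomes $A,B$, the multigraph $A\cup B$ consists of alternating paths and cycles. A common edge is a 2-cycle. For $k\in\{2,4,\dots,\infty\}$ put
$$\sigma_k(A,B)=\#\{\text{cycles of length}\le k\}+\tfrac12\#\{\text{paths of even length}\le k-2\},$$
and $d_k=n-\sigma_k$. Then $d_2$ is the breakpoint distance and $d_\infty$ is the double-cut-and-join (DCJ) distance. We also consider the reversal distance of signed permutations and the Cayley (swap) distance of permutations.

The *median problem* takes a list $A_1,\dots,A_\ell$ and asks for $M$ minimizing $\sum_i d(M,A_i)$.

A *duplicated genome* $D$ is a matching on two copies $x_a,x_b$ of every point $x$. A *lift* $\tilde M$ of $M$ replaces each edge $xy$ by $\{x_ay_a,x_by_b\}$ or by $\{x_ay_b,x_by_a\}$. The *double distance* is $dd_k(M,D)=2n-\max_{\tilde M}\sigma_k(\tilde M,D)$. *Guided halving* takes $A$ and $D$ and asks for $M$ minimizing $d_k(M,A)+dd_k(M,D)$.

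### Previous results

For circular and mixed genomes, the median and guided halving problems are polynomial for $k=2$ and NP-hard for $k=\infty$ [4, 16]. The double distance is polynomial for $k\le6$ [3], and Cunha et al. [7] proved it NP-hard for $k\ge8$.

They left the median and guided halving open, noting more than five years of work on the median by several groups (see [15]). The sequel [8] studies the median for general $(\ell,k)$ and calls the case $(3,4)$ a central open problem.

For any metric, the best input is a $(2-2/\ell)$-approximate median. The known lower bounds are far from this. The reversal and DCJ medians are APX-hard [4], and the Cayley median is NP-hard for three inputs [9]. For the related Ulam metric the factor 2 can be beaten [6], currently with ratio 1.968 [5].

### New results

**Theorem 1.** Fix a finite even $k\ge4$ and an integer $\ell\ge3$. There is $\varepsilon>0$ such that the $\sigma_k$ median of $\ell$ genomes and $\sigma_k$ guided halving are NP-hard to approximate within $1+\varepsilon$. This holds for circular, linear and mixed genomes.

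This settles the case $(3,4)$ and both questions left open in [7]. The proof treats all pairs $(\ell,k)$ at once. No novelty is claimed for NP-hardness of pairs already settled in [8].

A *unique game* is a bipartite graph $(U,V,E)$, regular on the side $U$, with a permutation $\pi_e$ of $[R]$ for each edge. A labelling $a$ satisfies $e=(u,v)$ if $a_v=\pi_e(a_u)$. Consider the following statement.

> **UG($\kappa$).** For every $\delta>0$ there is $R$ such that it is NP-hard to distinguish two cases. YES: some labelling satisfies all edges at a fraction at least $\kappa-\delta$ of the vertices of $U$. NO: every labelling satisfies at most a fraction $\delta$ of the edges.

UG(1/2) is a theorem of Bhangale and Khot [2]. UG(1) is equivalent to Khot's Unique Games Conjecture [13]. A formally verified proof of that conjecture was announced by OpenAI in October 2026; see [18, §8.3.1]. We have not checked that proof, so we keep the dependence explicit.

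**Theorem 2.** Assume UG($\kappa$). Let $d$ be the reversal distance, the Cayley distance, or $d_k$ on circular genomes for some $k\in\{4,6,\dots,\infty\}$. For every $\varepsilon>0$ it is NP-hard to distinguish between lists for which

- some $M$ has average distance at most $(1-\kappa/2+\varepsilon)n$ to the inputs, and
- every $M$ has average distance at least $(1-\varepsilon)n$ to the inputs.

Hence, given the Unique Games Conjecture, **these medians are NP-hard to approximate within $2-\varepsilon$**. Without it, they are NP-hard to approximate within $4/3-\varepsilon$. The number of inputs in Theorem 2 is polynomial in $n$.

The factor 2 is optimal. For DCJ, reversal and Cayley distance, the best input achieves it. For finite $k$, comparing components gives $d_k\le d_2\le2d_k$, so an optimal breakpoint median achieves it.

The following lemma lets us work with circular genomes only. Its padding idea comes from [7].

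**Lemma 3.** A circular instance of $\sigma_k$ median or guided halving has the same optimum in the mixed version. It can also be converted into a linear instance with the same optimum.

*Proof.* Against a perfect matching all paths are odd and score nothing. So completing $M$, and its lift, to a perfect matching lowers no score.

For the linear version, make every point the head of its own gene, whose tail is unmatched in all inputs. If $M$ or $\tilde M$ has an edge at a tail, that tail ends a path worth at most $1/2$. Deleting the edge leaves a 0-path worth $1/2$. So we may assume that $M$ avoids tails, and then that it is perfect on heads. Such an $M$ is linear, and its distances are those of the circular instance. ∎

## 2. Proof of Theorem 1

Put $h=k/2\ge2$. A *switch* replaces two edges $pp',qq'$ of a perfect matching $M$ by $pq,p'q'$. For a perfect matching $A$:

- **(S1)** A switch lowers $\sigma_k(M,A)$ by at most 2, since it destroys at most two cycles.
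- **(S2)** If $pq\in A$, it raises $\sigma_k(M,A)$ by at least 1, since it replaces an $L$-cycle by a 2-cycle and an $(L-2)$-cycle.

### Weighted instances

A *template* consists of perfect matchings $T_1,\dots,T_\ell$ on a common set, with positive integer weights on their edges. A cycle of $M\cup T_i$ *counts* if its $T_i$-edges have total weight at most $h$. Let $W(M)$ be the number of cycles that count, summed over $i$.

We turn a template into genomes $A_1,\dots,A_\ell$. Replace each $xy\in T_i$ of weight $w$ by a path with new inner points,
$$x,\ p_1,\ q_1,\ \dots,\ p_{w-1},\ q_{w-1},\ y.$$
The edges $p_jq_j$ are called *spacers* and are put in every genome except $A_i$. The other $w$ edges are put in $A_i$. Each $A_i$ is then a perfect matching. Let $t$ be the number of spacers.

This parallels the edge extensions of [7]. Forcing majority adjacencies into the median is familiar for DCJ [17].

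**Lemma 4.**

(a) $\max_M\sum_i\sigma_k(M,A_i)=(\ell-1)t+\max W$.

(b) Let $\ell=3$, and suppose all edges of $T_2$ and $T_3$ have weight at least $h$. Let $D$ consist of $A_2$ on copy $a$ and $A_3$ on copy $b$. Then guided halving for $(A_1,D)$ has the same optimum as the median of $A_1,A_2,A_3$.

*Proof.* (a) By (S1) and (S2), a switch that creates a missing spacer changes the total score by at least $(\ell-1)-2\ge0$. Spacers are disjoint, so some optimal $M$ contains all of them. Each spacer then gives $\ell-1$ two-cycles. The remaining cycles are those of the template, with length twice their weight.

(b) The lift that never mixes the copies scores $\sigma_k(M,A_2)+\sigma_k(M,A_3)$. This gives one inequality.

For the other, take an optimal pair $(M,\tilde M)$. If a spacer $pq$ is not in $M$, create $pq$ in $M$ and $p_aq_a,p_bq_b$ in $\tilde M$ by three switches. The result is again a matching with a lift. Two of the three switches fall under (S2), so the score does not drop. If $pq\in M$ is lifted to $p_aq_b,p_bq_a$, one switch creates $p_aq_a,p_bq_b$ and falls under (S2).

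So we may assume that $\tilde M$ contains both copies of every spacer. Apart from the spacer 2-cycles, each cycle of $\tilde M\cup D$ then consists of whole replacement paths joined by $\tilde M$-edges. By the weight assumption, a cycle of length at most $k$ contains only one such path. The ends of that path are matched in $M$, so the cycle also occurs in the lift that never mixes the copies. ∎

### The reduction

Let $G$ be a cubic graph with $\nu$ vertices and independence number $\alpha(G)$. For some $\varepsilon_0>0$, it is NP-hard to estimate $\alpha(G)$ within $\varepsilon_0\nu$ [1].

We use *light* edges of weight 1, *heavy* edges of weight $h$, and *dead* edges of weight $h+1$.

- For each vertex $v$, take a square with corners $v_1,v_2,v_3,v_4$ and one more point $v_0$. Put light edges $v_1v_2,v_3v_4$ in $T_1$, heavy edges $v_2v_3,v_4v_1$ in $T_2$, and a heavy edge $v_4v_0$ in $T_3$.
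- For each edge $e=uv$, take a path $u_i,e_1,e_2,e_3,v_j$ of four heavy edges, lying in $T_3,T_1,T_2,T_3$ in this order. Each corner with index 1, 2 or 3 is used by exactly one path.
- Add a point if the number of points is odd, and complete every $T_i$ to a perfect matching with dead edges.

Each corner has exactly one heavy edge leaving its square, its *outward edge*. A cycle that counts is either a 2-cycle on a light or heavy edge, or a longer cycle whose template edges are all light.

**Claim.** $\max W=3\nu+|E(G)|+\alpha(G)$.

*Lower bound.* Let $S$ be an independent set. For $v\in S$, put the four outward edges in $M$, scoring 4. For $v\notin S$, put $v_2v_3$ and $v_4v_1$ in $M$. This scores 3, from two 2-cycles and one light 4-cycle. On the path of an edge $e$, at most one outward edge is used, so we can add $e_1e_2$ or $e_2e_3$, scoring 1. Complete $M$ arbitrarily.

*Upper bound.* Fix $M$ and consider the cycles that count. Charge a 2-cycle containing a corner of $v$ to $v$. Charge a 2-cycle on $e_1e_2$ or $e_2e_3$ to $e$. For each light edge on a longer cycle, charge $1/2$ to the vertex whose square contains it. The total charge is at least $W(M)$.

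A light edge on such a longer cycle is not in $M$. Neither of its ends is matched along its outward edge, because the far end of an outward edge meets no light edge. So if $M$ uses $j=0,1,2,3,4$ outward edges of $v$, the charge of $v$ is at most $3,\frac52,3,3,4$ respectively.

Let $S$ be the set of vertices with $j=4$. An edge $e$ has charge at most 1, and charge 0 if both its ends lie in $S$. Hence
$$W(M)\le3\nu+|E(G)|+|S|-|E(G[S])|\le 3\nu+|E(G)|+\alpha(G).$$
This proves the claim.

By Lemma 4, both optima equal a known integer minus $\alpha(G)$, and both are $O(\nu)$. So a $(1+\varepsilon)$-approximation, for small enough $\varepsilon$, estimates $\alpha(G)$ within $\varepsilon_0\nu$. Lemma 3 gives the linear and mixed versions. ∎

## 3. Independent diffuse matchings form few short cycles

We turn to Theorem 2. The usual analysis of a Unique Games reduction shows that two random objects rarely agree. That is not enough here, because DCJ rewards cycles of every length. Two edge-disjoint matchings can still form many short cycles, for example when they commute. The next lemma overcomes this.

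Let $X$ be a set of $2m$ points. Matchings on $X$ may be partial. Write $\mathrm{cyc}_K(f,g)$ for the number of cycles of length at most $2K$ in $f\cup g$. For $0<s\le1$, call a random matching $f$ on $X$ *$s$-diffuse* if
$$\Pr[P\subseteq f]\le10^m\,m^{-s|P|}\quad\text{for every matching }P.$$
For any fixed set $\Pi$ of pairs, a union bound over its subsets then gives
$$\Pr\big[\,|f\cap\Pi|\ge\theta m\,\big]\le2^{|\Pi|}\,10^m\,m^{-s\theta m}.\tag{1}$$

**Lemma 5.** Fix $s$ and $K$. If $f$ and $g$ are independent and $s$-diffuse, then $\mathbb E\,\mathrm{cyc}_K(f,g)=o(m)$ as $m\to\infty$, uniformly in their laws.

Many short cycles would let us predict a constant fraction of $f$ from a much smaller sample of hints, contradicting (1). This is in the spirit of the Katz–Trevisan bound for locally decodable codes [11].

*Proof.* An *$r$-walk* is a sequence $x_0,\dots,x_{2r+1}$ whose steps alternate between $g$ and $f$, starting and ending with $g$. Given $f$ and $g$, it is determined by its term in any one position. Its reversal is also an $r$-walk.

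Let $J$ be a symmetric relation on $X$ that is determined by $f$ and has all degrees at most $\Delta$. Call the walk *$J$-closed* if $(x_0,x_{2r+1})\in J$. We prove by induction on $r$:

> For every fixed $\Delta$, the expected number of $J$-closed $r$-walks is $o(m)$, uniformly in the two laws and in the map $f\mapsto J$.

The lemma follows by taking $J=f$ and $r<K$. For $r=0$, condition on $f$ and apply (1) to $g$ and $J$.

Let $r\ge1$. Suppose that for some $\eta\in(0,1)$ the expectation is at least $5\eta m$ for arbitrarily large $m$. Set
$$\alpha=\frac{s\eta}{24(\Delta+1)},\qquad\zeta=\frac{\eta\alpha^r}2,\qquad\tau=\frac{\zeta^2}{2r^2}.$$

*Step 1: discard walks with a predictable part.* Given $f$, let $J'$ consist of the pairs $(x,x')$ such that, for some $j<r$,
$$\Pr_g[\text{there is a $j$-walk from $x$ to $x'$}]\ge\tau.$$
This relation is symmetric and has degrees at most $r/\tau$.

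In an $r$-walk, the part $x_2,\dots,x_{2j+3}$ is a $j$-walk for each $0\le j<r$. Call a $J$-closed $r$-walk *scattered* if none of these parts is $J'$-closed. By induction, the expected number of scattered walks is at least $4\eta m$ for large $m$.

Given $f$, call $x$ *rich* if, with probability at least $\eta$ over $g$, there is a scattered walk with $x_2=x$. The other points contribute at most $2\eta m$ to the expectation. So the expected number of rich points is at least $2\eta m$.

*Step 2: sample hints.* Let $S$ contain each point independently with probability $\alpha$. Fix $f$ and a rich point $x$. When the scattered walk with $x_2=x$ exists, put $Q(g)=\{x_3,x_5,\dots,x_{2r+1}\}$. By the definition of $J'$, any given point lies in $Q(g)$ with probability at most $r\tau$. Define
$$Z(S)=\Pr_g[\text{the walk exists and }Q(g)\subseteq S].$$
Then $\mathbb EZ\ge\eta\alpha^r=2\zeta$. For an independent copy $g'$ of $g$,
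$$\operatorname{Var}Z\le\Pr[Q(g)\text{ and }Q(g')\text{ exist and intersect}]\le r^2\tau.$$
By Chebyshev's inequality, $Z\ge\zeta$ with probability at least $1/2$.

*Step 3: predict $f$.* Let $I$ be any digraph on $X$ with out-degrees at most $\Delta+1$. Let $\Pi(I)$ consist of the pairs $xx'$ with the following property: with probability at least $\zeta$ over $g$, some walk from $x$ to $x'$ alternates $r+1$ edges of $g$ with $r$ arcs of $I$.

For each $g$, at most $(\Delta+1)^r$ points are reachable from $x$ in this way. Hence $|\Pi(I)|\le2m(\Delta+1)^r/\zeta=O(m)$. The set $\Pi(I)$ depends only on $I$ and on the law of $g$.

Now take for $I$ the arcs of $f\cup J$ that start in $S$. If $x$ is rich and $Z\ge\zeta$, the walks
$$x=x_2,\ x_3,\ \dots,\ x_{2r+1},\ x_0,\ x_1=f(x)$$
show that the edge of $f$ at $x$ lies in $\Pi(I)$. Therefore $\mathbb E|f\cap\Pi(I)|\ge\eta m/2$. Since $|f|\le m$,
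$$\Pr\big[\,|f\cap\Pi(I)|\ge\eta m/4\,\big]\ge\eta/4.\tag{2}$$

On the other hand, $|S|\le3\alpha m$ with probability $1-o(1)$. In that case there are at most $4^m(2m+1)^{3\alpha(\Delta+1)m}$ possible digraphs $I$. Applying (1) to each of them bounds the probability in (2) by
$$o(1)+2^{O(m)}\,m^{s\eta m/8}\,m^{-s\eta m/4}=o(1).$$
This is a contradiction. ∎

## 4. A test whose answers are matchings

We adapt the test of Khot, Kindler, Mossel and O'Donnell [12], folding it over a product of symmetric groups.

Let $X=[m]\times\{+,-\}$. Let $\Omega$ be the set of perfect matchings of $X$ that join $+$ points to $-$ points. The group $\Gamma=S_m\times S_m$ of sign-preserving permutations acts on matchings of $X$, and diagonally on $\Omega^R$.

Fix a unique game and a rational $\rho\in(0,1)$. A *type* $\beta$ consists of a vertex $v\in V$ and a $\Gamma$-orbit in $\Omega^R$. Fix a representative $z^\beta$ of this orbit. For $y\in\Omega^R$ and an edge $e$, define $y^e$ by $y^e_{\pi_e(a)}=y_a$.

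A random *view* $(\beta,\gamma)$ of a pair $(u,y)\in U\times\Omega^R$ is obtained as follows.

1. Choose a uniform edge $e=(u,v)$.
2. Form $\bar y$ by independently keeping each coordinate of $y$ with probability $\rho$, and otherwise resampling it uniformly. Put $z=\bar y^{\,e}$.
3. Let $\beta=(v,\Gamma z)$, and choose $\gamma\in\Gamma$ uniformly subject to $\gamma z^\beta=z$.

The *test* chooses $(u,y)$ uniformly and takes two independent views $(\beta,\gamma)$ and $(\beta',\gamma')$. Its *outcome* is $(\beta,\beta',\varphi)$, where $\varphi=\gamma'^{-1}\gamma$.

A *rule* $F$ assigns to every type $\beta$ a random matching $F_\beta$ on $X$. The *value* of two rules $F,G$, sampled independently, is
$$\mathbb E\,\mathrm{cyc}_K(\varphi F_\beta,G_{\beta'})=\mathbb E\,\mathrm{cyc}_K(\gamma F_\beta,\gamma'G_{\beta'}).$$

We need one analytic result. For $\psi:\Omega^R\to[0,1]$, put $T_\rho\psi(y)=\mathbb E\,\psi(\bar y)$. The low-degree influences $\mathrm{Inf}^{\le\lambda}_a(\psi)$, $a\in[R]$, lie in $[0,1]$, are convex in $\psi$, and sum to at most $\lambda$.

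**Fact** ([14, Theorem 4.4], combined with Gaussian hypercontractivity). For all $\Omega$, $\rho$ and $\xi>0$ there are $\lambda$ and $\tau>0$, independent of $R$, with the following property. If $\mathrm{Inf}^{\le\lambda}_a(\psi)\le\tau$ for all $a$, then
$$\mathbb E\big[(T_\rho\psi)^2\big]\le(\mathbb E\psi)^{2/(1+\rho^2)}+\xi.$$

**Lemma 6.** For all $\rho$, $K$ and $\eta>0$ there are $m$ and $\delta>0$, independent of $R$, with the following property. If no labelling satisfies more than a fraction $\delta$ of the edges, then any two rules have value at most $\eta m$.

*Proof.* Define $s\in(0,\frac12)$ by $1+2s=2/(1+\rho^2)$. Fix a rule $F$, and let $f=\gamma F_\beta$ for a random view of $(u,y)$. We show that $f$ is $s$-diffuse for most $(u,y)$.

For a matching $P$, let $\psi_{v,P}(z)=\Pr[P\subseteq\gamma F_\beta]$, where $(\beta,\gamma)$ is obtained from $(v,z)$ by step 3. Put $\psi_{u,P}(y)=\mathbb E_{e=(u,v)}\,\psi_{v,P}(y^e)$. Then
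$$\Pr[P\subseteq f\mid u,y]=T_\rho\psi_{u,P}(y).$$

*The means are small.* Fix $u$ and let $\mu_P=\mathbb E\,\psi_{u,P}$. A matching has at most $2^m$ subsets, so $\sum_P\mu_P\le2^m$. When $y$ is uniform, $\gamma$ is uniform and independent of $\beta$. So $\mu_P$ is constant on $\Gamma$-orbits.

The orbit of $P$ under all permutations of $X$ has size at least $|P|!\ge m^{|P|}e^{-m}$. The subgroup $\Gamma$ has index at most $4^m$. Hence the $\Gamma$-orbit of $P$ has size at least $m^{|P|}(4e)^{-m}$, and
$$\mu_P\le(8e)^m\,m^{-|P|}.\tag{3}$$

*The influences are small.* Let $\omega$ be the number of matchings on $X$. Apply the Fact with $\xi=1/(\omega m^m)$.

Fix $P$ and suppose $\mathrm{Inf}^{\le\lambda}_a(\psi_{u,P})>\tau$. By convexity, at least a fraction $\tau/2$ of the edges $e=(u,v)$ have $\mathrm{Inf}^{\le\lambda}_{\pi_e(a)}(\psi_{v,P})\ge\tau/2$. Each $v$ has at most $2\lambda/\tau$ coordinates with influence this large. Label each $v$ by a random such coordinate, if there is one, and label each such $u$ by its $a$. In expectation this satisfies at least a fraction $\tau^2/(4\lambda)$ of the edges at $u$.

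So such vertices form at most a fraction $4\lambda\delta/\tau^2$ of $U$. Consequently, for all but a fraction $4\omega\lambda\delta/\tau^2$ of the vertices $u$, the Fact applies to every $\psi_{u,P}$.

*Conclusion.* For these $u$, the Fact and (3) give
$$\mathbb E_y\sum_Pm^{2s|P|}\Pr[P\subseteq f\mid u,y]^2\le1+\sum_Pm^{2s|P|}\mu_P^{1+2s}\le1+(16e)^m.$$
By Markov's inequality, the sum on the left is at most $100^m$ for all but an $o(1)$ fraction of $y$. For those $y$, the conditional law of $f$ is $s$-diffuse.

The same applies to $g=\gamma'G_{\beta'}$. Moreover, $f$ and $g$ are independent given $(u,y)$. Since $\mathrm{cyc}_K\le m$, Lemma 5 bounds the value by
$$o(m)+8m\omega\lambda\delta/\tau^2.$$
Choose $m$ large, and then $\delta$ small. ∎

## 5. From the test to genomes

With all parameters fixed, we can list the outcomes of the test as a polynomial-size multiset of equally likely entries. Take $N$ copies of each entry and call them *slots*. In this section, constants in $O(\cdot)$ depend only on $m$ and $K$.

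A *block* is a copy of $X$. For each type $\beta$, create as many *left blocks* of type $\beta$ as there are slots with first type $\beta$. Create *right blocks* in the same way from the second types. If there are $B$ blocks in all, they contain $2n$ points, where $n=mB$.

A *wiring* assigns the left blocks bijectively to the slots, respecting types, and does the same for the right blocks. A slot $(\beta,\beta',\varphi)$ then holds a left block $b$ and a right block $b'$, called *partners*. Join each point $x$ of $b$ to the point $\varphi(x)$ of $b'$. This defines a circular genome $A$.

Choose the wiring uniformly. To *query* a block is to reveal its slot and its partner. Each of these is a uniform choice among at least $N$ options, and a bounded number of earlier queries removes only boundedly many options. Hence:

**(E)** After $O(1)$ adaptive queries, consider a block that has been neither queried nor revealed as a partner. The joint law of its slot and partner is within total variation distance $O(1/N)$ of the unconditional law. In particular, its partner avoids any given $O(1)$ blocks with probability $1-O(1/N)$.

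**Lemma 7 (completeness).** In the YES case there is a perfect matching $M^*$, equal on each block to an element of $\Omega$, such that for every wiring $M^*\cup A$ has at least $(\kappa-\delta)\rho^2n/2$ four-cycles.

*Proof.* Let $a$ be the labelling. On a block of type $\beta$ with vertex $v$, use the matching $z^\beta_{a_v}$.

With probability at least $(\kappa-\delta)\rho^2$ in the test, all edges at $u$ are satisfied and both views keep coordinate $a_u$. Then $\gamma$ and $\gamma'$ both carry the matching of their type to $y_{a_u}$. So $\varphi$ carries one of these matchings to the other, and the slot yields $m$ four-cycles. There are $B/2$ slots. ∎

**Lemma 8 (soundness).** Suppose that any two rules have value at most $\eta m$. Then every perfect matching $M$ satisfies
$$\mathbb E\,\mathrm{cyc}_K(M,A)\le\eta n+O(n/N).$$

*Proof.* The matching $M$ need not respect the blocks. Call two distinct blocks *neighbours* if an $M$-edge joins them. Each block has at most $2m$ neighbours. Call a cycle *short* if its length is at most $2K$. Say that it *turns* at a block if it meets that block and all its $M$-edges meeting that block lie inside it.

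*Almost all short cycles turn somewhere.* From a fixed point $x$, follow $A$ and $M$ alternately for $2K$ steps. Query a block whenever its partner is needed and not yet known. By (E), with probability $1-O(1/N)$ no newly revealed partner is a neighbour of a block visited before it.

Suppose this holds and $x$ lies on a short cycle. Let $b'$ be the last newly revealed partner. Every other block of the cycle was visited before $b'$, so none is a neighbour of $b'$. Thus the cycle turns at $b'$. Summing over $x$, the expected number of short cycles that turn nowhere is $O(n/N)$.

*Cycles that turn.* Fix a block $b$, and let $b'$ be its random partner. Let $G_{b'}$ consist of the $M$-edges inside $b'$. Define a matching $F_b$ on $b$ by joining $x$ to $x'$ if they are connected by an alternating path that

- has length less than $2K$,
- begins and ends with an $M$-edge, and
- has no inner point in $b$.

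Identify $b$ with $b'$ through $A$. Contracting these paths sends the short cycles that turn at $b'$ injectively to short cycles of $F_b\cup G_{b'}$.

We can determine $F_b$ by following the path from each point of $b$. This takes at most $2mK$ queries and never queries $b$. With probability $1-O(1/N)$, it does not reveal $b$ as a partner either. By (E), up to total variation error $O(1/N)$, the matching $F_b$ is therefore independent of the slot and partner of $b$.

Let $F_\beta$ have the law of $F_b$ for a uniform left block $b$ of type $\beta$. Let $G_{\beta'}$ have the law of $G_{b'}$ for a uniform right block $b'$ of type $\beta'$. These are two rules.

The slot of a uniform left block is a uniform slot. Given the slot, its two blocks are independent and uniform within their types. So the expected number of short cycles that turn at right blocks is at most $(B/2)(\eta m+O(1/N))$. The same argument applies with the two sides exchanged. ∎

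### Choosing the inputs deterministically

Let $\mathcal P$ be the family of all sets of at most $K$ pairs of points, and put $\ell=(n|\mathcal P|)^2$. This is polynomial in $n$. For genomes $A_1,\dots,A_\ell$ given by wirings, define
$$\Delta_P=\frac{\#\{i:P\subseteq A_i\}}{\ell}-\Pr[P\subseteq A].$$
For independent uniform wirings, $\mathbb E\sum_{P}\Delta_P^2\le|\mathcal P|/\ell$.

Fix the slots of the blocks one at a time, never increasing the conditional expectation of this sum. This takes polynomial time. Indeed, the wirings stay independent, and each conditional probability of $P\subseteq A_i$ is found by enumerating the slots of the at most $2K$ blocks that meet $P$.

By Cauchy–Schwarz, the resulting list satisfies
$$\sum_{P\in\mathcal P}|\Delta_P|\le1/n.\tag{4}$$
For every $M$, the number $\mathrm{cyc}_K(M,A)$ is a sum of indicators of events $P\subseteq A$, over distinct $P\in\mathcal P$. Its average over the list is therefore within $1/n$ of its expectation.

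## 6. Proof of Theorem 2

Given $\varepsilon$, choose $K$ large, $\eta$ small and $\rho$ close to 1. Take $m$ and $\delta\le\eta$ from Lemma 6, and take $R$ from UG($\kappa$). Finally choose the constant $N$ large, and construct $A_1,\dots,A_\ell$ as above.

Write $c(M,A)$ for the total number of cycles of $M\cup A$, and $c_4(M,A)$ for the number of 4-cycles. At most $n/K$ cycles are longer than $2K$. So Lemmas 6–8 and (4) give:

- **YES:** $c_4(M^*,A_i)\ge(\kappa/2-\varepsilon/2)n$ for every $i$.
- **NO:** $\frac1\ell\sum_ic(M,A_i)\le\varepsilon n/2$ for every perfect matching $M$.

**The distances $d_k$.** For $k\ge4$ we have $n-c\le d_k\le n-c_4$, which proves the theorem for these distances. By Lemma 3, the inapproximability factors also hold for linear and mixed genomes.

**Cayley distance.** Colour white the $+$ points of left blocks and the $-$ points of right blocks. Colour the other points black. Then $M^*$ and all the $A_i$ are bijections from white to black points, that is, permutations of $[n]$. The Cayley distance between two such bijections is $n-c$, so the same bounds apply.

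**Reversal distance.** Here each genome must be a single chromosome. Order the blocks cyclically. Define the genes by the perfect matching $H$ that joins $(j,+)$ in each block to $(j,-)$ in the next block.

For a perfect matching $A$, let $\chi(A)=c(A,H)$ be its number of chromosomes. Cut each chromosome at one $A$-edge and concatenate the pieces, obtaining a signed permutation $\hat A$. The inputs are $\hat A_1,\dots,\hat A_\ell$. Every cycle of $M^*\cup H$ passes through all the blocks, so $\chi(M^*)\le m$.

Call a point $x$ *crowded* for $A$ if the first $2K+1$ points of the walk $x,A(x),H(A(x)),\dots$ do not lie in distinct blocks. Let $\mathrm{cr}(A)$ be the number of crowded points. Every point on a cycle of $A\cup H$ of length at most $2K$ is crowded, so
$$\chi(A)\le n/K+\mathrm{cr}(A).$$

For a uniform wiring, (E) shows that with probability $1-O(1/N)$ no new partner on this walk is next to an earlier block in the cyclic order. In that case $x$ is not crowded. The event that $x$ is crowded is a disjoint union of events $P\subseteq A$ with $P\in\mathcal P$. So by (4), the average of $\mathrm{cr}(A_i)$ is at most $O(n/N)+2$. Since also $m\le n/N$, we may assume that $m$, $n/K$ and the averages of $\mathrm{cr}(A_i)$ and $\chi(A_i)$ are arbitrarily small fractions of $n$.

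*NO case.* For a signed permutation $Q$, let $Q^\circ$ be the circular genome obtained by joining its ends. A reversal changes $Q^\circ$ by at most one switch, and so changes $c(Q^\circ,A_i)$ by at most 1. Also $c(\hat A_i^\circ,A_i)\ge n-\chi(A_i)$. Hence
$$d_{\rm rev}(Q,\hat A_i)\ge n-\chi(A_i)-c(Q^\circ,A_i).$$
The average of the right side is at least $(1-\varepsilon)n$.

*YES case.* We use the theorem of Hannenhalli and Pevzner [10]. Write the points of one signed permutation in a line, with a cap at each end. Its $n+1$ adjacencies and those of a second permutation form $c'$ alternating cycles. The theorem gives
$$d_{\rm rev}\le n+2-c'+\mathrm{hur},$$
where $\mathrm{hur}$ is the number of hurdles. Each hurdle is a union of these cycles. With at most one exception, the hurdles span pairwise disjoint intervals of the line.

Apply this to $\hat A_i$, written in the line, and $\hat M^*$. Cycles that avoid the cut edges survive, so
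$$c'\ge c_4(M^*,A_i)-\chi(A_i)-m.$$
The hurdles with disjoint spans fall into three classes.

- At most $(n+1)/K$ of them span more than $2K$ points.
- At most $\chi(A_i)+m+2$ of them have within their span an adjacency created by concatenation or capping, in either permutation.
- For each remaining hurdle, the span is an initial part of the walk $x,A_i(x),H(A_i(x)),\dots$ from its leftmost point $x$. It contains both ends of an $M^*$-edge, and these lie in one block. So $x$ is crowded, and there are at most $\mathrm{cr}(A_i)$ such hurdles.

Therefore, with an absolute implied constant,
$$d_{\rm rev}(\hat M^*,\hat A_i)\le n-c_4(M^*,A_i)+O\big(n/K+m+\mathrm{cr}(A_i)\big).$$
The average of the right side is at most $(1-\kappa/2+\varepsilon)n$. ∎

## 7. What remains open

Theorem 2 determines the approximation threshold when the number of genomes is unbounded. It does not determine the threshold for a fixed number. In particular, we do not know whether $4/3$ is optimal for the DCJ or reversal median of three genomes.
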